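# The Exact Regret–Subsidy Trade-off in Repeated Bilateral Trade

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the minimax regret of repeated bilateral trade with one-bit feedback when the broker may run a deficit of at most $B$. The result covers every $B\ge 0$, oblivious and adaptive adversaries, and valuations with or without a density bound. Against oblivious adversaries, all logarithmic factors in the known upper bounds can be removed, even under exact global budget balance. Against adaptive adversaries the same exponents are achievable, but logarithmic factors are necessary, and we find their exact powers. With bounded densities, the trade-off continues past the known endpoint $T^{5/7}$ and ends at $T^{7/10}$.

## 1. Problem and results

In round $t=1,\dots,T$, a seller and a buyer have values $(s_t,b_t)\in[0,1]^2$. The learner posts prices $(p_t,q_t)\in[0,1]^2$. Define the trade indicator, the gain from trade and the profit by
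$$Z_t(p,q)=\mathbf 1\{s_t\le p,\ b_t\ge q\},\quad G_t(p,q)=(b_t-s_t)Z_t(p,q),\quad \Pi_t(p,q)=(q-p)Z_t(p,q).$$
Under *one-bit feedback* the learner sees $Z_t(p_t,q_t)$. Under *two-bit feedback* it sees both acceptance decisions. With $g_t=G_t(p_t,q_t)$, the regret and the deficit are
$$R(a)=\sum_{t\le T}\big(G_t(a,a)-g_t\big),\qquad R_T=\max_{a\in[0,1]}R(a),\qquad V_t=-\sum_{r\le t}\Pi_r(p_r,q_r).$$

An *oblivious* adversary draws the whole value sequence in advance. An *adaptive* adversary may use everything that happened in earlier rounds. An adversary is *$M$-smooth* if, given the earlier rounds, $(s_t,b_t)$ has density at most $M$. The case $M=\infty$ means no restriction.

### Previous results

The best previous bounds known to me are the following. The upper bounds are for oblivious adversaries.

- Bernasconi, Castiglioni, Celli and Fusco [1] obtain regret $\tilde O(T^{3/4})$ with $V_T\le0$. They also prove an $\Omega(T^{5/7})$ lower bound.
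- Chen, Jin, Lu and Zhang [2] prove an $\Omega(T^{3/4})$ lower bound when $V_T\le 0$, even for bounded densities.
- Lunghi, Castiglioni and Marchesi [3] obtain regret $\tilde O(T^{1-\beta/3})$ with deficit $T^\beta$, for $\beta\in[3/4,6/7]$. They also prove an $\Omega(T^{1-\beta/3})$ lower bound.

Recent work [4, 5] still quotes these as the state of the art. For smooth adversaries with budget balance in every round, the rate is $\tilde\Theta(T^{3/4})$ [6].

### New results

Throughout, $C,c,T_0$ denote positive absolute constants. For $\Lambda\ge1$, put
$$\mathcal R_\Lambda=\min\Big\{T^{3/4}\Lambda^{1/4},\ T(\Lambda/B)^{1/3}\Big\}+\min\Big\{T^{5/7}\Lambda^{2/7},\ M^{1/10}T^{7/10}\Lambda^{3/10}\Big\}.$$

**Theorem 1 (upper bound).** For all $T\ge3$, $B\in[0,\infty]$, $M\in[1,\infty]$ and $\Lambda\ge1$, there is a one-bit algorithm with the following properties.

1. On every run, $V_t\le B$ for all $t$.
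2. Against every oblivious $M$-smooth adversary, $\mathbb E R_T\le C\mathcal R_\Lambda$ and $\Pr(R_T>C\mathcal R_\Lambda)\le e^{-\Lambda}$.
3. If $\Lambda\ge\ln T$, the same bounds hold against every adaptive $M$-smooth adversary.

**Theorem 2 (lower bound).** Let $T\ge T_0$, $B\in[0,\infty]$ and $M\in[32,\infty]$. Consider any algorithm with two-bit feedback.

1. If $\mathbb EV_T\le B$ against all i.i.d. $M$-smooth adversaries, then one of them forces $\mathbb ER_T\ge c\,\mathcal R_1$.
2. If $\mathbb EV_T\le B$ against all adaptive $M$-smooth adversaries, then one of them forces $\mathbb ER_T\ge c\,\mathcal R_{\ln T}$.

So the minimax regret is $\Theta(\mathcal R_1)$ against oblivious adversaries and $\Theta(\mathcal R_{\ln T})$ against adaptive ones. Some special cases follow, with $M=\infty$ in the first three rows.

| Regime | Previous upper bound (oblivious) | Oblivious | Adaptive |
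|---|---|---|---|
| $0\le B\le T^{3/4}$ | $\tilde O(T^{3/4})$ | $\Theta(T^{3/4})$ | $\Theta(T^{3/4}\log^{1/4}T)$ |
| $B=T^\beta$, $\frac34<\beta<\frac67$ | $\tilde O(T^{1-\beta/3})$ | $\Theta(T^{1-\beta/3})$ | $\Theta(T^{1-\beta/3}\log^{1/3}T)$ |
| $B=\infty$ | $\tilde O(T^{5/7})$ | $\Theta(T^{5/7})$ | $\Theta(T^{5/7}\log^{2/7}T)$ |
| $B=\infty$, constant $M\ge32$ | $\tilde O(T^{5/7})$ | $\Theta(T^{7/10})$ | $\Theta(T^{7/10}\log^{3/10}T)$ |

In the exact model of [3], the exponents were already optimal, and we close the remaining polylogarithmic gap. The adaptive rates extend that theorem to a provably harder adversary. For bounded densities the improvement is polynomial: the curve $T^{1-\beta/3}$ continues up to $\beta=9/10$.

### Techniques and credit

The gain estimator and the idea of refining a price grid come from [3]. Earning profit with geometrically spread prices, and spending it later, comes from [1]. Our bandit routine combines the Tsallis-entropy forecaster [7] with implicit exploration [8]. Hard instances in which information is costly go back to [1, 6]. For ordinary bandits, a logarithmic separation between adaptive and oblivious adversaries was recently proved in [9]; we do not use that result.

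There are three main new ingredients:

- a bandit bound for a growing tree that does not depend on the tree's depth;
- a ladder of learners, each financing the next, which removes the logarithmic cost of raising money;
- a single smooth family of hard instances that handles all budgets and both adversaries.

## 2. Tools

### 2.1 Concentration

As in [10], we use a shorthand for exponential moment bounds. For $H>0$, write
$$X\preceq(A,H)\quad\text{if}\quad \mathbb E\,e^{(X-A)/H}\le1 .$$
Let $\mathbb E_t$ denote expectation given the earlier rounds and $(s_t,b_t)$.

**(P1)** If $X\preceq(A,H)$, then $\mathbb EX\le A$ and $\Pr(X>A+uH)\le e^{-u}$. The relation persists when $A$ or $H$ increases. These facts follow from the Jensen and Markov inequalities.

**(P2)** If $X_i\preceq(A_i,H_i)$ and $c_i>0$, then $\sum c_iX_i\preceq\sum c_i(A_i,H_i)$. This follows from convexity of the exponential and needs no independence.

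**(P3)** If $X_1,\dots,X_n\preceq(A,H)$, then $\max_iX_i\preceq(A+H\ln n,H)$.

**(P4)** If each $X_t\le H$ is bounded and determined by the end of round $t$, then
$$\sum_t\big(X_t-\mathbb E_tX_t-\mathbb E_t[X_t^2]/H\big)\preceq(0,H).$$
This follows from $e^x\le1+x+x^2$ for $x\le1$ and iterated conditioning, and it holds for any filtration. In particular, if $X_t\in[0,H]$, then
$$\sum_t(X_t-2\mathbb E_tX_t)\preceq(0,H),\qquad \sum_t(\mathbb E_tX_t-2X_t)\preceq(0,4H).$$
For the second relation, apply (P4) to $-X_t$ with $2H$ in place of $H$.

Applying (P4) to $-g_t$ gives, for every $\epsilon\in(0,1]$,
$$\sum_t(\mathbb E_tg_t-g_t)\preceq(T\epsilon,1/\epsilon).\tag{1}$$

### 2.2 Cells

A *cell* is an interval $I=[q,p]\subseteq[0,1]$ of width $w=p-q>0$. To *post* $I$ is to post $(p,q)$, and we write $G_t(I)=G_t(p,q)$. Checking the cases $b_t\ge s_t$ and $b_t<s_t$ gives, for every $a\in I$,
$$G_t(a,a)\le G_t(I)+D_t(I),\qquad D_t(I):=(s_t-b_t)\mathbf 1\{q\le b_t<s_t\le p\}\in[0,w].\tag{2}$$

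A *gain probe* of $I$ performs one of three actions, chosen uniformly:

- Post $(U,q)$ with $U$ uniform on $[0,p]$, and set $\hat G=3pZ_t(U,q)$.
- Post $(p,U)$ with $U$ uniform on $[q,1]$, and set $\hat G=3(1-q)Z_t(p,U)$.
- Post $(p,q)$, and set $\hat G=3(q-p)Z_t(p,q)$.

The mean of $\hat G$ is $[(p-s_t)+(b_t-q)+(q-p)]Z_t(p,q)=G_t(I)$. The probe returns $(3-\hat G)/6\in[0,1]$, an unbiased estimate of the loss $(3-G_t(I))/6$.

Every pair $(p',q')$ posted by the probe has $p'-q'\le w$. Any such pair has gain and profit at least $-w$.

We say that an algorithm has **bound $(A,H)$ with $N$ cells** if $[0,1]$ is covered by $N$ fixed cells $F$, and there are functions $X_F,Y$ of the run such that:

- $R(a)\le X_F+Y$ whenever $a\in F$;
- $X_F\preceq(A,H)$ against every adversary;
- $Y\preceq(A,H)$ against every $M$-smooth adversary.

**Lemma 3.** Such an algorithm satisfies $R_T\preceq(2A,2H)$ against oblivious $M$-smooth adversaries, and $R_T\preceq(2A+H\ln N,2H)$ against adaptive ones.

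*Proof.* For an oblivious adversary, condition on the value sequence. This fixes a cell $F^*$ containing a best price. Hence $X_{F^*}\preceq(A,H)$ conditionally, and therefore unconditionally. Now apply (P2). For an adaptive adversary, apply (P3) and (P2). ∎

### 2.3 A bandit routine with changing arms

The routine $\mathcal L(n,\gamma,\epsilon)$ has parameters $n\ge1$ and $\gamma,\epsilon\in(0,1]$. Set
$$\nu=\epsilon/n,\qquad \eta=\gamma\epsilon/\sqrt n,\qquad H=\frac1{\gamma\nu}=\frac n{\gamma\epsilon}.$$
Between rounds, arms may be born or deleted, provided some arm stays active. Arm $i$ is born with a score $z_i=r_i>0$. The routine may skip rounds, provided this is decided from the past. In each round in which it runs, it does the following.

1. Add a common constant to all active scores, so that they stay positive and the numbers $x_i=z_i^{-2}$ sum to $1$. Exactly one such constant exists.
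2. With probability $\gamma$, draw $i\sim x$ and probe it. The probe returns $O\in[0,1]$ with conditional mean $\ell_t(i)$, where $\ell_t$ is determined by $(s_t,b_t)$.
3. Set $\hat\ell_t(i)=O/(\gamma(x_i+\nu))$ for the probed arm, if any, and $\hat\ell_t=0$ for all other arms. Add $\eta\hat\ell_t(i)$ to each $z_i$.

**Lemma 4.** Let $i_t^*$ be a sequence of active arms, determined by the past, that changes only by moving to a newborn arm. Suppose that on every run:

- at most $100n$ arms are active at any time;
- $\sum 1/r_i\le100\sqrt n$, summed over all arms ever born;
- $\sum r_i\le100\sqrt n$, summed over the distinct arms visited by $i_t^*$.

Then against every adversary, summing over the rounds in which the routine runs,
$$\sum_t\big(\langle x_t,\ell_t\rangle-\ell_t(i_t^*)\big)\preceq C\,(T\epsilon+H,\ H).$$

For $n$ fixed arms we always take $r_i=\sqrt n$, which satisfies the hypotheses.

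*Proof.* Consider the potential $\Psi=z_{i^*}+\sum_{i\text{ active}}1/z_i\ge0$. Its initial value, together with all increases caused by births, deletions and moves of $i^*$, is at most $200\sqrt n$.

As a function of the common shift $v$ in step 1, $\Psi$ is convex with derivative $1-\sum_i(z_i+v)^{-2}$. So step 1 selects the minimizer and does not increase $\Psi$.

For $y\ge0$ we have $1/(z+y)\le1/z-y/z^2+y^2/z^3$. Hence step 3 increases $\Psi$ by at most $\eta(\hat\ell_t(i_t^*)-W_t+Q_t)$, where
$$W_t=\langle x_t,\hat\ell_t\rangle,\qquad Q_t=\eta\sum_ix_i^{3/2}\hat\ell_t(i)^2 .$$
Since $\sqrt n/\eta=H$, summing gives
$$\sum_t\big(W_t-\hat\ell_t(i_t^*)\big)\le200H+\sum_tQ_t.\tag{3}$$
We now apply (P4) three times.

*The quadratic term.* We have $\mathbb E_tQ_t\le(\eta/\gamma)\sum_i\sqrt{x_i}\le10\epsilon$ and $0\le Q_t\le\eta/(\gamma^2\sqrt\nu)\le H$. So $\sum_tQ_t\preceq(20T\epsilon,H)$.

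*The comparator.* Write $x,\ell,\hat\ell$ for the coordinates at $i_t^*$. Then $\hat\ell\le H$, and
$$\mathbb E_t\hat\ell+\frac{\mathbb E_t\hat\ell^2}H\le\frac{x\ell}{x+\nu}+\frac{\nu\ell}{x+\nu}=\ell .$$
So $\sum_t(\hat\ell_t(i_t^*)-\ell_t(i_t^*))\preceq(0,H)$.

*The learner.* We have $\mathbb E_tW_t\ge\langle x_t,\ell_t\rangle-100n\nu$. Also $W_t\in[0,1/\gamma]$ is nonzero with probability at most $\gamma$, so $\mathbb E_tW_t^2/H\le\nu\le\epsilon$. Applying (P4) to $-W_t$ gives $\sum_t(\langle x_t,\ell_t\rangle-W_t)\preceq(101T\epsilon,H)$.

Combining these three bounds with (3), using (P2), proves the lemma. ∎

## 3. Learning with a subsidy

**Proposition 5.** Let $K\ge1$ be an integer, and let $\min\{K^{-2},MK^{-3}\}\le\epsilon\le1/K$. There is an algorithm that always posts $p_t-q_t\le1/K$ and has bound $C(T\epsilon+K/\epsilon^2,\ K/\epsilon^2)$ with at most $4K^3$ cells.

*Proof.* Put $\gamma=\epsilon/2$. Run $\mathcal L(K,\gamma,\epsilon)$ with cells as arms and with gain probes, starting from the $K$ uniform cells. In Case 2 below, the algorithm also makes *count probes*, with total probability at most $\gamma$ per round and disjointly from the gain probes. In a round without any probe, it posts $I\sim x_t$.

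Fix a cell $F$ of the finest possible grid, and let $I_t^*$ be the active cell containing it. Write $\bar G_t=\sum_Ix_t(I)G_t(I)$. By (2), for every $a\in F$,
$$R(a)\le X_F+\sum_tD_t(I_t^*),\qquad X_F:=\sum_t\big(G_t(I_t^*)-\bar G_t\big)+\sum_t(\bar G_t-g_t).$$
We have $\mathbb E_tg_t\ge\bar G_t-2\epsilon$. Therefore (1) and Lemma 4 give the required bound on $X_F$, once the hypotheses of that lemma are verified. It remains to verify them and to bound $\sum_tD_t(I_t^*)$ by a suitable $Y$.

**Case 1: $\epsilon\ge MK^{-3}$.** Keep the grid fixed, so that Lemma 4 applies. Given the earlier rounds, $D_t(I)$ has mean at most $M/K^3\le\epsilon$. By (P4) and (P3),
$$Y:=\max_I\sum_tD_t(I)\preceq(2T\epsilon+\ln K,\ 1).$$

**Case 2: $\epsilon\ge K^{-2}$.** A cell may be split into four equal children, down to depth $d_*=\lceil\log_2K\rceil$. A cell of depth $d$ has width $4^{-d}/K$. Its birth score and its threshold are
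$$r_d=2^{-d/2}\sqrt K,\qquad h_d=2^dT\epsilon K .$$
There are at most $4K^3$ possible cells at depth $d_*$, and at most $6K^3$ possible cells in total.

For $I=[q,p]$, let
$$c_t(I)=\mathbf 1\{q<s_t\le p,\ q\le b_t<p\}=Z_t(p,q)-Z_t(p,p)-Z_t(q,q)+Z_t(q,p).$$
Then $D_t(I)\le(p-q)c_t(I)$. Also, the numbers $c_t(I)$ sum to at most $1$ over the cells of any one depth.

In each round, each active cell is chosen for a count probe with probability $\xi=\gamma/(25K)$, and these events are disjoint. The probe posts one of the four pairs above, chosen uniformly. It adds $\pm4Z_t/\xi$ to a counter $\hat c(I)$, initially zero, using that pair's sign in the identity.

After the probe, a cell of depth $d<d_*$ is replaced by its children if both of the following hold:

- $\hat c(I)\ge h_d$;
- at most $2K2^{-d}$ cells of depth $d$ have been split so far.

*Hypotheses of Lemma 4.* On every run, at most $2K2^{-d}+1\le3K2^{-d}$ cells of depth $d<d_*$ are split. So at most $24K2^{-d}$ cells of depth $d$ are born, and at most $25K$ in all. In particular, count probes have total probability at most $\gamma$. Moreover,
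$$\sum_{\text{born}}1/r\le24\sqrt K\sum_d2^{-d/2}\le100\sqrt K,\qquad \sum_dr_d\le4\sqrt K .$$
The sequence $I_t^*$ changes only by moving to a newborn child. So Lemma 4 applies.

*Accuracy of the counters.* Let $c(I)$ be the sum of $c_t(I)$ over the rounds in which $I$ is active, and let $\hat c(I)$ now denote the final counter. While $I$ is active, the counter increment has conditional mean $c_t(I)$, absolute value at most $4/\xi$, and second moment at most $16/\xi$.

Apply (P4) with $H'=64/(\xi\epsilon K)=3200/\epsilon^2$, which is at least $4/\xi$. This gives $\pm(\hat c(I)-c(I))\preceq(h_0/4,H')$. By (P3),
$$E:=\max\Big\{0,\ \max_I|\hat c(I)-c(I)|-h_0/4\Big\}\preceq\big(H'\ln(13K^3),\ H'\big).$$

*Discretization loss.* Suppose first that $E\le h_0/4$, so that every counter has error at most $h_0/2$. Every split cell of depth $d$ then has $c(I)\ge h_d/2$. So at most $2T/h_d\le2K2^{-d}$ such cells exist, and the second splitting condition never fails.

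It follows that every cell of depth $d<d_*$ has $\hat c(I)\le h_d+4/\xi$, and hence $c(I)\le2h_d+4/\xi$. The last bound also holds at depth $d_*$, since $h_{d_*}\ge T$. The sequence $I_t^*$ visits at most one cell per depth, so
$$\sum_tD_t(I_t^*)\le\sum_d\frac{4^{-d}}K\Big(2h_d+\frac4\xi\Big)\le4T\epsilon+\frac{300}\epsilon .$$

If instead $E>h_0/4$, then $\sum_tD_t(I_t^*)\le T/K\le h_0<4E$.

In both situations we may take $Y=4T\epsilon+300/\epsilon+4E$. This satisfies the required bound because $\ln(13K^3)\le CK$. ∎

## 4. Learning without a subsidy

The method of [1] first earns the required subsidy, at a cost in regret of order $\log T$ per unit earned. We instead use a ladder of learners in which level $j$ finances level $j-1$. Level $j$ pays $O(j+1)$ per unit, but it needs to earn only $O(2^{-j}T/K)$. The total cost is then a convergent series.

**Proposition 6.** For every integer $K\ge2$, there is an algorithm with $V_t\le0$ for all $t$ that has bound $C\,\Xi$ with at most $4K^3$ cells, where $\Xi=(T/K+K^3,\ K^3)$. No smoothness is needed.

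*Proof.* Let $J\ge1$ be the least integer with $8^J>K/2$, so that $8^J\le4K$. For $0\le j\le J$, set
$$n_j=2^jK,\qquad w_j=1/n_j,\qquad L_j=3(j+1).$$
Set $\gamma_j=8^j/K\le1/2$ for $j<J$, and $\gamma_J=1$. For all $j$ we have $8^j/(4K)\le\gamma_j\le2\cdot8^j/K$. Consequently,
$$\frac{n_j}{\gamma_jw_j}\le4\cdot2^{-j}K^3,\qquad \gamma_je^{-L_j}\le w_j.\tag{4}$$
Level $j$ uses the uniform grid of $n_j$ cells.

**Earning probes.** An *earning probe* of a level-$j$ cell $I=[q,p]$ draws $y$ with density $1/(L_jy)$ on $[e^{-L_j},1]$. With equal probabilities, it then posts
$$\big(p,\ \min\{p+y,1\}\big)\qquad\text{or}\qquad\big(\max\{q-y,0\},\ q\big).$$
Its gain and its profit both lie in $[0,1]$, and the profit is observed. The probe returns one minus the profit. Let $\pi_t(I)$ be its expected profit, given $(s_t,b_t)$.

Suppose $a\in I$ and $s_t\le a\le b_t$. The first pair earns $y$ whenever $y\le b_t-p$, and the second earns $y$ whenever $y\le q-s_t$. Therefore
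$$2L_j\pi_t(I)\ge(b_t-p-e^{-L_j})+(q-s_t-e^{-L_j})=b_t-s_t-w_j-2e^{-L_j}.$$
Using (4), we obtain for every $a\in I$
$$\gamma_jG_t(a,a)\le2L_j\gamma_j\pi_t(I)+3w_j.\tag{5}$$
This is trivial when there is no trade at price $a$.

**The algorithm.** Each level $j$ has an *earner*, which is a copy of $\mathcal L(n_j,\gamma_j,w_j)$ that uses earning probes. Each level $j<J$ also has a *trader*, which is another copy that uses gain probes.

Each round is assigned to one level, and only the routines of that level run.

- At level $j<J$, the earner probes with probability $\gamma_j$, and the trader probes with probability $\gamma_j$, disjointly. Otherwise the algorithm posts a cell drawn from the trader's distribution.
- At level $J$, the earner always probes.

Let $m_j$ be the number of rounds assigned to level $j$ so far. Let $P_j$ be the profit of its earning probes so far. Call a level $j<J$ *funded* if $P_{j+1}\ge(m_j+1)w_j$. Level $J$ is always funded. Each round is assigned to the smallest funded level.

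**Budget.** The assignment rule preserves $m_jw_j\le P_{j+1}$ for all $j<J$. A non-earning round at level $j$ loses at most $w_j$. Hence, at all times,
$$V_t\le\sum_{j<J}m_jw_j-\sum_{j\le J}P_j\le0.$$
A level $j\ge1$ is used only when level $j-1$ is unfunded, which requires $P_j<Tw_{j-1}$. So at the end of the run,
$$P_j\le2Tw_j+1\qquad(j\ge1).\tag{6}$$

**Regret.** Fix a level-$J$ cell $F$. There are $2^JK\le4K^3$ such cells. Let $I_j$ be the level-$j$ cell containing $F$, and let $S_j$ be the set of rounds assigned to level $j$.

Take $t\in S_j$ with $j<J$, and let $\bar G_t$ be the mean gain under the trader's distribution. Then $\mathbb E_tg_t\ge(1-2\gamma_j)\bar G_t-2\gamma_jw_j$. By (2) and (5), for every $a\in F$,
$$G_t(a,a)-\mathbb E_tg_t\le(1-2\gamma_j)\big(G_t(I_j)-\bar G_t\big)+7w_j+4L_j\gamma_j\pi_t(I_j).\tag{7}$$
At level $J$ we have $g_t\ge0$ and $\gamma_J=1$, so (7) holds with the first term omitted.

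By Lemma 4 and (4), the sum over $S_j$ of the first two terms in (7) is $\preceq C2^{-j}\Xi$.

For the third term, let $\bar\pi_t$ be the mean of $\pi_t$ under the earner's distribution. For $j\ge1$, write
$$\gamma_j\sum_{t\in S_j}\pi_t(I_j)=\gamma_j\sum_{t\in S_j}\big(\pi_t(I_j)-\bar\pi_t\big)+\Big(\sum_{t\in S_j}\gamma_j\bar\pi_t-2P_j\Big)+2P_j .$$
The first part is $\preceq C2^{-j}\Xi$ by Lemma 4 and (4). The second is $\preceq(0,4)$ by (P4), because $\gamma_j\bar\pi_t$ is the conditional mean increment of $P_j$. The third is bounded by (6). Since $2^j\le4K$, the total is $\preceq C2^{-j}\Xi$. For $j=0$, the left side is at most $\gamma_0T=T/K$.

Let $X_F$ be the sum over all rounds of the right side of (7), plus $\sum_t(\mathbb E_tg_t-g_t)$. Then $R(a)\le X_F$ for all $a\in F$. By (P2), and by (1) with $\epsilon=1/K$,
$$X_F\preceq C\sum_{j\ge0}(j+1)2^{-j}\,\Xi=4C\,\Xi .$$
Taking $Y=0$ completes the proof. ∎

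## 5. Proof of Theorem 1

Put $\tau=T/\Lambda$. If $\tau\le1$, always post $(0,0)$. Then $V_t=0$ and $R_T\le T\le\mathcal R_\Lambda$.

Otherwise define
$$K_1=\min\{\tau^{1/4},T/B\},\qquad K_2=\min\{\tau^{1/7},(M^3\tau)^{1/10}\},\qquad K_*=\max\{K_1,K_2\}\ge1.\tag{8}$$
With this notation,
$$\mathcal R_\Lambda=T(K_1/\tau)^{1/3}+T(K_2/\tau)^{1/3}.$$

If $K_*\ge\tau^{1/4}/2$, use Proposition 6 with $K=\lceil\tau^{1/4}\rceil$. The deficit is never positive, and
$$T/K+\Lambda K^3\le9T\tau^{-1/4}\le C\mathcal R_\Lambda.$$

If $K_*<\tau^{1/4}/2$, then $K_1=T/B$. Use Proposition 5 with $K=\lceil K_*\rceil$ and $\epsilon=(K/\tau)^{1/3}$. Its hypotheses hold: $K\le\tau^{1/4}$ gives $\epsilon\le1/K$, and $K\ge K_2$ gives $\epsilon\ge\min\{K^{-2},MK^{-3}\}$. The deficit is always at most $T/K\le B$, and
$$\Lambda K/\epsilon^2=T\epsilon\le C\mathcal R_\Lambda.$$

In both cases the algorithm has bound $C(\mathcal R_\Lambda,\mathcal R_\Lambda/\Lambda)$ with at most $32T$ cells. Lemma 3 and (P1) now give the theorem. ∎

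## 6. Proof of Theorem 2

Take $\Lambda=1$ for part 1 and $\Lambda=\ln T$ for part 2, and use the notation (8).

It is convenient to let values and prices range over $[-3,5]$. The map $v\mapsto(v+3)/8$ returns to $[0,1]$. It divides gains and profits by $8$ and multiplies densities by $64$. So in the new scale the budget is $8B$ and the density bound is $M/64$.

We distinguish two cases.

- **Case A:** $K_1>K_2$. Set $K=\lfloor K_1/2560\rfloor$, so that $KB\le T/2560$.
- **Case B:** $K_1\le K_2$. Set $K=\lfloor K_2\rfloor$.

For a small absolute constant $c_0$, put
$$\Delta=c_0(K/\tau)^{1/3},\qquad \rho=8K\Delta .$$
We fix $c_0$ first and then take $T_0$ large. Since $K_2\ge\tau^{1/10}$, we have
$$T^{1/20}\le K\le\tau^{1/4},\qquad \rho\le8c_0,\qquad T\Delta\ge c\,\mathcal R_\Lambda.$$
So it suffices to force regret $\Omega(T\Delta)$.

### 6.1 The instances

The base density $f_0(s,b)$ is the sum of the following pieces.

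- Density $m$ on the four squares $([-1,0]\cup[4,5])\times([1,2]\cup[3,4])$.
- Density $\rho$ on the strip $S=\{1\le b-s\le3,\ s\le1,\ b\ge0\}$, which has area $6$.
- In Case B only, density $\kappa=24\rho/\omega^2$ on the band $\{0\le b<s\le1,\ s-b\le\omega\}$, where $\omega=1/(128K)$.

The number $m$ is chosen to make the total mass $1$.

In Case B, the inequality $K\le K_2$ gives $\Delta K^2\le c_0$ and $\Delta K^3\le c_0M$. So the band has mass at most $\kappa\omega\le Cc_0$, and $\kappa\le Cc_0M$. In Case A, set $\kappa=0$. Since $M\ge32$, a small enough $c_0$ ensures
$$\rho\le1/2000,\qquad m\in[1/5,1/4],\qquad m+2\rho+\kappa\le M/64.$$

Divide $[0,1]$ into $K$ equal intervals with midpoints $a_1,\dots,a_K$. Let $\phi_k$ equal $+1$ on the left half of the $k$th interval, $-1$ on its right half, and $0$ elsewhere. Let $\psi$ equal $-1$ on $[2,2.5)$, $+1$ on $[2.5,3]$, and $0$ elsewhere. For $\theta\in\{0,1\}^K$, define
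$$f_\theta(s,b)=f_0(s,b)+\rho\,\psi(b)\sum_k\theta_k\phi_k(s).$$
The perturbation is supported in $[0,1]\times[2,3]\subseteq S$ and has zero marginals. So $f_\theta$ is a probability density bounded by $M/64$.

Let $\bar p,\bar q$ denote the projections of $p,q$ onto $[0,1]$. Let $k(p)$ be the index of an interval containing $\bar p$. Write $\Phi(p)=\int_{-\infty}^p\phi_{k(p)}$, which lies in $[0,1/(2K)]$.

**Lemma 7.** The law of the two-bit feedback at $(p,q)$ depends on $\theta$ only through $\theta_{k(p)}$. The Kullback–Leibler divergence between any two mixtures of the two possible laws is at most $80\Delta^2\,\mathbf 1\{q>2\}$.

*Proof.* The perturbation changes each of the four outcome probabilities by $\pm\rho\,\theta_{k(p)}\Phi(p)\int_q^\infty\psi$. This has absolute value at most $\rho/(4K)=2\Delta$. It vanishes unless $0<p<1$ and $2<q<3$. In that region, each outcome contains one of the four squares, so it has probability at least $1/5$. Hence $\mathrm{KL}\le\chi^2\le4\cdot5\cdot(2\Delta)^2$. ∎

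**Lemma 8.** Put $\Gamma=6m+26\rho/3$. Under $f_\theta$, the pair $(a_k,a_k)$ has expected gain $\Gamma+\Delta\theta_k$.

Suppose further that the round-$t$ values are drawn from $f_{\theta_t}$, where $\theta_t$ may be chosen adaptively, and that $\mathbb EV_T\le8B$. Let $N$ be the number of rounds with $q_t>2$. Then
$$\mathbb E\sum_tg_t\le T\Gamma+\frac{T\Delta}4+\Delta\,\mathbb E\sum_t\theta_{t,k(p_t)}-\frac{\mathbb EN}{40}.\tag{9}$$

*Proof.* Fix $\theta$ and $(p,q)$. Put
$$x=\bar p-\bar q\in[-1,1],\qquad \zeta=\max\{0,-p,q-1\}\le4 .$$
Note that $\zeta\ge\mathbf 1\{q>2\}$. We bound the contribution of each piece to the expected gain $G(p,q)$.

*The strip.* Every point of $S$ that trades at $(p,q)$ also trades at $(\bar p,\bar q)$. At $(\bar p,\bar q)$, the trading points with gap $y=b-s$ have $s\in[\bar q-y,\bar p]$, an interval of length $y+x$. So the strip contributes at most
$$\rho\int_1^3y(y+x)\,dy=26\rho/3+4\rho x.$$

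*The squares.* The two right squares contribute at most $0$. The two left squares contribute $6m$ if they trade entirely. In $[-1,0]\times[1,2]$ all gaps are at least $1$, and a fraction at least $\min\{\zeta,1\}\ge\zeta/4$ does not trade. So the squares contribute at most $6m-\zeta/20$.

*The perturbation.* We have $\int\psi=0$ and $\int b\,\psi(b)\,db=1/4$. So if $q\le2$, the perturbation contributes $\rho\,\theta_{k(p)}\Phi(p)/4\le\Delta\theta_{k(p)}$. If $q>2$, it contributes at most $3\rho\le3\rho\zeta$.

At $(a_k,a_k)$ all these bounds are equalities and the band does not trade. This proves the first claim.

In general, let $\mathrm{Loss}\ge0$ be the expected loss from trades in the band. We have shown that
$$G(p,q)\le\Gamma+\Delta\theta_{k(p)}+4\rho x-\mathrm{Loss}-(1/20-3\rho)\zeta.\tag{10}$$

*Case B.* If $x\ge\omega$, then $p\ge\bar p$ and $q\le\bar q$. Therefore
$$\mathrm{Loss}\ge\kappa\int_0^\omega y(x-y)\,dy\ge\kappa x\omega^2/6=4\rho x .$$
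If $x<\omega$, then $4\rho x\le4\rho\omega=\Delta/4$. Summing (10) over the rounds gives (9).

*Case A.* Let $z(p,q)$ be the trade probability, and put $z_0=2m+4\rho\ge2/5$. Then $z(\bar p,\bar q)=z_0+2\rho x$. Since $p\ge\bar p-\zeta$ and $q\le\bar q+\zeta$, the expected profit satisfies
$$\Pi(p,q)\le-x\,z(p,q)+2\zeta.$$

- If $x\ge0$, then $z(p,q)\ge z_0-2\zeta$, because both marginal densities are at most $2m+2\rho\le1$.
- If $x<0$, then $p\le\bar p$ and $q\ge\bar q$, so $z(p,q)\le z_0$.

In either case, $\Pi(p,q)\le-xz_0+4\zeta$. Multiply this by $\lambda=4\rho/z_0\le10\rho$ and add it to (10). Since $43\rho\le1/40$, we get
$$G(p,q)+\lambda\Pi(p,q)\le\Gamma+\Delta\theta_{k(p)}-\zeta/40 .$$
Now sum over the rounds and use $\lambda\,\mathbb EV_T\le80\rho B=640K\Delta B\le T\Delta/4$. This gives (9). ∎

### 6.2 I.i.d. adversaries

Let $\mathbb E_0$ refer to the constant choice $\theta=0$, and let $\mathbb E_k$ refer to the $k$th unit vector.

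If $\mathbb E_0N\ge20T\Delta$, then (9) shows that the regret under $\theta=0$ is at least $T\Delta/4$.

Otherwise, let $T_k$ count the rounds with $k(p_t)=k$, and let $N_k$ count those among them with $q_t>2$. By Lemma 7 and the chain rule, the divergence between the laws of the learner's history under instances $0$ and $k$ is at most $80\Delta^2\mathbb E_0N_k$. The Pinsker and Jensen inequalities give
$$\frac1K\sum_k\mathbb E_kT_k\le\frac TK+T\sqrt{\frac{40\Delta^2\,\mathbb E_0N}K}\le\frac TK+T\sqrt{800c_0^3}\le\frac T2 .$$
So some $k$ has $\mathbb E_kT_k\le T/2$. In that instance, the price $a_k$ has expected total gain $T(\Gamma+\Delta)$. By (9), the regret is at least $T\Delta/4$. This proves part 1.

### 6.3 Adaptive adversaries

The adversary starts with many good prices. It withdraws a good price, at random, whenever the learner's posterior probability that the price is good exceeds $1/2$. We show that some good price survives all $T$ rounds unless the learner pays for too much information.

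**The adversary.** Draw $\theta_1$ uniformly from $\{0,1\}^K$, and set $u_{1,k}=1/2$ for all $k$. In round $t$, draw the values from $f_{\theta_t}$.

After the round, let $k=k(p_t)$ and $u=u_{t,k}$, and let $o$ be the two-bit feedback. Let $P_0$ and $P_1$ be the feedback laws at $(p_t,q_t)$ when the $k$th bit is $0$ and $1$, respectively. Put
$$P_u=uP_1+(1-u)P_0,\qquad u'=uP_1(o)/P_u(o).$$
If $u'>1/2$ and $\theta_{t,k}=1$, reset this bit to $0$ with probability $1-1/(2u')$. Set $u_{t+1,k}=\min\{u',1/2\}$. Leave everything else unchanged.

By Lemma 7, Bayes' rule and induction, the bits $\theta_{t,k}$ are independent Bernoulli$(u_{t,k})$ variables given the learner's randomness and its feedback before round $t$. In particular, $\mathbb E\,\theta_{t,k(p_t)}\le1/2$.

**The benchmark.** Let $\sigma=\Pr(\theta_{T+1}\ne0)$. Bits never increase, so a bit that equals $1$ at the end equals $1$ in every round.

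Each of the $K$ martingales $\sum_t(G_t(a_k,a_k)-\Gamma-\Delta\theta_{t,k})$ has second moment at most $64T$. So the expected maximum of their absolute values is at most $8\sqrt{KT}$. Consequently,
$$\mathbb E\max_a\sum_tG_t(a,a)\ge T\Gamma+\sigma T\Delta-8\sqrt{KT}.$$
Subtracting (9) gives
$$\mathbb ER_T\ge\Big(\sigma-\frac34\Big)T\Delta+\frac{\mathbb EN}{40}-8\sqrt{KT}.\tag{11}$$
The last term is negligible, because $\sqrt{KT}/(T\Delta)\le(K/T)^{1/6}/c_0\le T^{-1/8}/c_0$.

If $\mathbb EN\ge40T\Delta$, then (11) is already $\Omega(T\Delta)$. So it remains to show that $\sigma\ge0.9$ when $\mathbb EN<40T\Delta$.

**Survival.** Let $\varphi(u)=-\ln(4u(1-u))$. This function is nonnegative and vanishes at $1/2$, so truncating $u'$ at $1/2$ cannot increase it. Given the learner's information, $o$ has law $P_u$. Hence the conditional mean of $\varphi(u')-\varphi(u)$ is
$$\mathrm{KL}(P_u\|P_1)+\mathrm{KL}(P_u\|P_0)\le160\Delta^2\,\mathbf 1\{q_t>2\}.$$
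Sum over the rounds and use $\ln T\le20\ln K$. For small $c_0$,
$$\mathbb E\sum_k\varphi(u_{T+1,k})\le6400\,T\Delta^3=6400\,c_0^3K\ln T\le\frac{K\ln K}{80}.$$

If more than half of the coordinates have $u_{T+1,k}\le1/(4\sqrt K)$, then the sum is at least $(K\ln K)/4$. By Markov's inequality, this has probability at most $1/20$.

Otherwise, the conditional probability that $\theta_{T+1}=0$ is
$$\prod_k(1-u_{T+1,k})\le e^{-\sqrt K/8}\le1/20 .$$
So $\sigma\ge0.9$, and (11) gives $\mathbb ER_T=\Omega(T\Delta)$. This proves part 2. ∎

## References

1. M. Bernasconi, M. Castiglioni, A. Celli, F. Fusco. No-regret learning in bilateral trade via global budget balance. STOC 2024. arXiv:2310.12370.
2. H. Chen, Y. Jin, P. Lu, C. Zhang. Tight regret bounds for fixed-price bilateral trade. ICALP 2026. arXiv:2504.04349.
3. A. Lunghi, M. Castiglioni, A. Marchesi. Better regret rates in bilateral trade via sublinear budget violation. arXiv:2507.11419.
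4. Y. Jin. Tight regret bounds for bilateral trade under semi feedback. arXiv:2601.16412.
5. M. Ma, H. Song, Y. Tong. Optimal online learning in bilateral trade through interest. arXiv:2611.01999.
6. N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, S. Leonardi. Regret analysis of bilateral trade with a smoothed adversary. JMLR 25, 2024.
7. J.-Y. Audibert, S. Bubeck. Regret bounds and minimax policies under partial monitoring. JMLR 11, 2010.
8. G. Neu. Explore no more: improved high-probability regret bounds for non-stochastic bandits. NeurIPS 2015.
9. F. Bacchiocchi, T. Cesari, R. Colomboni. An efficient minimax-optimal algorithm for adversarial $m$-set bandits. arXiv:2608.12231.
10. W. Koolen, P. Grünwald, T. van Erven. Combining adversarial guarantees and stochastic fast rates in online learning. NeurIPS 2016.
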